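\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A Sixth-Order Axion Potential without Tuned Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Early dark energy calls for an axion potential whose quadratic and quartic terms vanish at the minimum. Existing string-inspired constructions, including Fukuyama's unified axion cosmology, impose this property on the instanton amplitudes. We show that it follows from a $\ZZ_6\times\ZZ_3$ symmetry when the field is a doublet of axions on a hexagonal lattice. The superpotential then has a third-order zero for arbitrary amplitudes. The zero survives moduli stabilization and supersymmetry breaking for a general invariant K\"ahler potential, and the lower-order terms of the potential are suppressed by the squared ratio of the soft mass scale to the Planck mass. A selection rule of this kind cannot flatten the minimum of one axion, and for two axions the sixth order is the highest it can protect. We prove that the doublet dilutes at least as fast as $a^{-9/2}$, without averaging over oscillations. An explicit supergravity model with one cubic volume form, integer instanton charges and stabilized saxions gives both a $10^{-22}$ eV dark-matter axion with $f\sim10^{16}$ GeV and a $10^{-28}$ eV early-dark-energy direction with $f_{\rm eff}\sim10^{18}$ GeV. We do not construct a Calabi--Yau manifold with these data.
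\end{abstract}

\section{Introduction}

A scalar field that carries about a tenth of the energy density near matter--radiation equality, and then dilutes faster than radiation, shortens the sound horizon and can ease the Hubble tension \cite{KK,Poulin,SPA}. The usual potential for this early dark energy (EDE) is
\be
V_{28}=\Lambda_{28}^4\left(1-\cos\frac{\phi}{f_{\rm eff}}\right)^3 .
\label{standard}
\ee
A shift symmetry explains the small scale of Eq.~(\ref{standard}), but not its shape. The minimum is of sixth order only because three harmonics have aligned phases and amplitudes in the ratio $15:6:1$.

Rudelius called this cancellation the most glaring obstacle to an ultraviolet completion, and asked whether a controlled instanton expansion can produce it \cite{Rudelius}. McDonough and Scalisi \cite{MS} and Cicoli et al.\ \cite{Cicoli} obtained Eq.~(\ref{standard}) in type IIB models with stabilized moduli by adjusting the coefficients of three condensates. The relation among the harmonics is still an input in recent multi-axion cosmology \cite{Ladder}.

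Fukuyama \cite{Fukuyama} proposed a common heterotic origin for EDE and ultralight dark matter, with
\be
m_{22}\sim10^{-22}\,{\rm eV},\quad f_{22}\sim10^{16}\,{\rm GeV},\quad
m_{28}^{\rm char}\equiv\frac{\Lambda_{28}^2}{f_{\rm eff}}\sim10^{-28}\,{\rm eV},\quad
f_{\rm eff}\sim10^{18}\,{\rm GeV}.
\label{targets}
\ee
He derived Eq.~(\ref{standard}) from the ansatz
\be
W\supset YB\,(e^{-2\pi U}-c_U)^3 ,
\label{ansatz}
\ee
where $Y$ is a stabilizer multiplet, and left three conditions open:
\begin{enumerate}
\item[(I)] both directions must come from one K\"ahler metric and an admissible instanton charge matrix;
\item[(II)] the third-order zero must not rely on adjusted coefficients;
\item[(III)] moduli stabilization must not restore the quadratic and quartic terms.
\end{enumerate}

Here we show that (II) and (III) follow from a discrete symmetry once the single EDE axion is replaced by two. An odd function under rotation by $60^\circ$ has no constant, linear or quadratic term. If the stabilizer changes sign under this rotation, its $F$-term is therefore cubic and the potential is sextic. The same rotation makes the point where the zero occurs stationary for the saxions. A second, $\ZZ_3$, symmetry removes the single-instanton terms that would otherwise dominate. We then give a model that meets (I) as well. As in Ref.~\cite{Fukuyama}, we work in four-dimensional effective supergravity.

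Several ingredients are known. Superpotentials linear in a stabilizer are standard in inflation \cite{KYY}. Zeros forced at fixed points of modular groups have been used to stabilize moduli \cite{Cvetic,Siegel}. Discrete shift symmetries can cancel low harmonics \cite{Hook}, and spurion arguments can protect the shape of a Goldstone potential \cite{Gegenbauer}, but in both cases the minima remain quadratic. To our knowledge, a sixth-order axion minimum has not previously been obtained with unrestricted coefficients.

Section~2 determines how flat a minimum a discrete symmetry can protect. Section~3 treats the cosmology of the resulting potential. Section~4 derives that potential in supergravity with broken supersymmetry and presents the explicit model. We conclude in Sec.~5. The reduced Planck mass is $M=2.435\times10^{18}$ GeV.

\section{Discrete symmetries of the axion sector}

\subsection{The order of a protected minimum}

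Consider $d$ light axions $\theta$ and a potential
\be
V=\sum_a|F_a(\theta)|^2 .
\ee
Let a finite symmetry group act linearly on $\theta$ and on the $F_a$. It preserves the periods and the kinetic matrix, so it acts on $\theta$ as the point group of a lattice. We say that it protects a minimum of order $2n$ if, for generic covariant functions $F_a$, the ratio $V/|\theta|^{2n}$ lies between two positive constants near $\theta=0$.

Split the real and imaginary parts of the $F_a$ into real irreducible representations. A component that transforms under an element acting trivially on $\theta$ vanishes identically, and we discard it. Any other component generically starts at the lowest degree in which its representation occurs among polynomials. Indeed, take a homogeneous covariant polynomial of that degree, replace each $\theta_i$ by $\sin\theta_i$, and average covariantly over the group. The result is a periodic covariant function with the same leading term.

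For $d=1$ the group acts by $\theta\to\pm\theta$. Its representations occur in degree zero or one, so $n\le1$.

For $d=2$ the crystallographic restriction allows only the cyclic and dihedral groups $C_m$ and $D_m$ with $m=1,2,3,4,6$. Let $w=re^{i\varphi}$ be an orthonormal complex coordinate. With one exception, every real irreducible representation of these groups occurs in the span of ${\rm Re}\,w^l$ and ${\rm Im}\,w^l$ for some $l\le m/2$. The exception is the determinant representation of $D_m$. Functions in that representation vanish on the mirror lines, so they cannot produce an isolated minimum on their own. Some other representation must be present, and hence $n\le m/2$. We obtain
\be
\boxed{\;n\le1\ \ (d=1),\qquad n\le3\ \ (d=2),\ \text{with } n=3 \text{ only if } m=6.\;}
\label{classification}
\ee

Oscillations about a minimum of order $2n$ dilute as $a^{-6n/(n+1)}$ \cite{Turner}, which is faster than radiation only for $n\ge3$. A selection rule of the above kind therefore needs at least two axions. With exactly two, it singles out both the hexagonal lattice and the exponent $n=3$.

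\subsection{The hexagonal doublet}

We describe the doublet by three angles of period $2\pi$ with $\theta_1+\theta_2+\theta_3=0$, the index being taken modulo 3. The kinetic term is that of a canonical field with polar coordinates $(fr,\varphi)$:
\be
{\cal L}_{\rm kin}=-\frac{f^2}{4}\sum_j(\partial\theta_j)^2,\qquad
\theta_j=\frac{2r}{\sqrt3}\cos\Big(\varphi+\frac{2\pi j}{3}\Big).
\label{kin}
\ee
The $\ZZ_6$ generator is
\be
g:\quad\theta_j\to-\theta_{j-1},\qquad\text{that is,}\quad w\to e^{i\pi/3}w .
\ee
The monomial $w^l\bar w^{l'}$ is odd under $g$ only if $l-l'\equiv3\pmod6$, which requires $l+l'\ge3$. For every smooth function,
\be
\boxed{\;F(g\theta)=-F(\theta)\quad\Longrightarrow\quad F=O(r^3).\;}
\label{triple}
\ee

The nonzero Fourier modes fall into orbits of six, and each orbit contains one odd combination. The two shortest orbits give
\begin{align}
P&=\sum_j\sin\theta_j=-4\prod_j\sin\frac{\theta_j}{2}
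 =-\frac{r^3\cos3\varphi}{3\sqrt3}+O(r^5),\label{P}\\
R&=\sum_j\sin(\theta_j-\theta_{j+1})=-r^3\sin3\varphi+O(r^5).\label{R}
\end{align}
Up to a constant, $P$ is the Weyl denominator of $SU(3)$. When these orbits dominate, the potential derived in Sec.~4 is
\be
V=\lambda_{11}P^2+2\lambda_{12}PR+\lambda_{22}R^2 .
\label{VPR}
\ee
The functions $\cos3\varphi$ and $\sin3\varphi$ have no common zero. For every positive-definite matrix $\lambda$, the origin is therefore an isolated minimum of exactly sixth order. The bound $n=3$ in Eq.~(\ref{classification}) is attained.

\section{Cosmological implications of the doublet}

\subsection{Shape of the potential}

For positive-definite $\lambda$ the vacua are the common zeros of $P$ and $R$. By Eq.~(\ref{P}), one of the angles vanishes modulo $2\pi$, say $\theta_1$. Then $R=2\sin\theta_2(\cos\theta_2-1)$. Besides the origin there are thus three vacua, $(0,\pi,-\pi)$ and its images, and these are quadratic. The scenario requires an initial value in the basin of the origin.

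To see the extent of this basin, take $\lambda_{12}=0$. This follows from enlarging $\ZZ_6$ by the reflection $\theta_1\leftrightarrow\theta_2$, under which $P$ is even and $R$ is odd. The mirror line $\theta_1=\theta_2=\theta$ is then an exact trajectory. On it $R=0$, the canonical field is $\phi=\sqrt3f\theta$, and
\be
V=4\lambda_{11}(1-\cos\theta)^3(1+\cos\theta).
\label{line}
\ee
This function rises monotonically to a maximum $27\lambda_{11}/4$ at $\theta=2\pi/3$. Matching the position and height of the maximum to Eq.~(\ref{standard}) defines
\be
f_{\rm eff}=\frac{2f}{\sqrt3},\qquad\Lambda_{28}^4=\frac{27}{32}\lambda_{11}.
\label{match}
\ee

The two profiles are similar but not identical. In units of $\Lambda_{28}^4$ and $f_{\rm eff}$, the coefficient of $\phi^6$ is $0.104$ instead of $0.125$, and the curvature at the maximum is $-14.2$ instead of $-12$. With $\theta_{1,2}=\theta\pm\delta$, the transverse curvature is
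\be
\partial_\delta^2V=8(1-\cos\theta)^2\left[\lambda_{22}(1+2\cos\theta)^4-\lambda_{11}(1+\cos\theta)\right].
\ee
For $\lambda_{22}\ge\lambda_{11}$ the line is a valley for at least three quarters of the distance to the maximum.

\subsection{Dilution of the energy density}

The usual derivation of the dilution law averages over rapid oscillations of one field. Two-field motion need not be periodic, and for $n=3$ its frequency does not grow relative to $H$ in the matter era. We therefore give a direct argument.

Let $\phi$ now denote the canonical doublet, treated as a homogeneous, subdominant field in a background of radiation and matter with equation of state $w_b$. Then
\be
\ddot\phi+3H\dot\phi+\nabla V=0,\qquad
\dot H=-\tfrac32(1+w_b)H^2,\qquad w_bH^2\propto a^{-4}.
\label{eom}
\ee
After any fixed initial time $H^2\le Ca^{-3}$. Here and below, $C$ and $c$ stand for positive constants. Suppose that the field stays in a compact region in which
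\be
\phi\cdot\nabla V\ge cV,\qquad V\ge c|\phi|^6 .
\label{region}
\ee
The energy density $\rho=\frac12\dot\phi^2+V$ obeys $\dot\rho=-3H\dot\phi^2$ and so never increases. Equation~(\ref{region}) consequently holds for all motions of sufficiently small energy near the origin. It also holds for release from rest on the line (\ref{line}) with $|\theta|<2\pi/3$.

We first show that $\rho\to0$. The equation for $\dot\rho$ gives $\int H\dot\phi^2dt<\infty$. Integrate the identity
\be
\frac{d}{dt}(H\phi\cdot\dot\phi)=H(\dot\phi^2-\phi\cdot\nabla V)+(\dot H-3H^2)\,\phi\cdot\dot\phi .
\ee
Since $\phi\cdot\dot\phi$ is bounded and $\int H^2dt<\infty$, Eq.~(\ref{region}) implies $\int HV\,dt<\infty$. Thus $\int H\rho\,dt$ converges while $\int H\,dt$ diverges, and the monotonic function $\rho$ tends to zero.

To find the rate, define
\be
y=a^{9/2}\rho,\qquad
z=a^{9/2}\Big(\rho+\tfrac34H\phi\cdot\dot\phi+\tfrac9{16}w_bH^2\phi^2\Big).
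\ee
On differentiating $z$ with Eq.~(\ref{eom}), the terms in $\dot\phi^2$ and $\phi\cdot\dot\phi$ cancel:
\be
\frac{dz}{d\ln a}=a^{9/2}\Big[\tfrac34(6V-\phi\cdot\nabla V)+\tfrac9{32}w_bH^2\phi^2\Big].
\label{dz}
\ee
The potential is even and starts at sixth order, so $|6V-\phi\cdot\nabla V|\le C|\phi|^8\le C\rho^{4/3}$. The bounds $|\phi|\le C\rho^{1/6}$ and $|\dot\phi|\le\sqrt{2\rho}$ also give $|z-y|\le C(y^{2/3}+y^{1/3})$. We can therefore add a constant to $z$ so that the sum $\tilde z$ satisfies $\tilde z\ge(1+y)/2$. Equation~(\ref{dz}) then yields
\be
\frac{d\ln\tilde z}{d\ln a}\le C\,(\rho^{1/3}+a^{-1}).
\ee
The right-hand side tends to zero, so $\tilde z=O(a)$ and $\rho=O(a^{-7/2})$. This makes the right-hand side integrable in $\ln a$. Hence $\tilde z$ is bounded, and
\be
\boxed{\;\rho\le C\,a^{-9/2}.\;}
\label{dilution}
\ee
By continuity in the initial data, a field released sufficiently near the segment $|\theta|<2\pi/3$ is also trapped at the origin and obeys Eq.~(\ref{dilution}).

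The symmetry has one further consequence. No linear function of the doublet is invariant under $g^2$, so a linear coupling to the electromagnetic $F\widetilde F$ is forbidden. The birefringence mechanism suggested for the EDE field in Ref.~\cite{Fukuyama} is absent here.

\section{Supergravity origin of the cosmological directions}

In this section $M=1$ unless it is displayed.

\subsection{Symmetries and the third-order holomorphic zero}

We introduce a stabilizer $Y$, a modulus $\Sigma$ with real part $\sigma$, and the complexified doublet
\be
U_j=u_j+i\frac{\theta_j}{2\pi},\qquad U_1+U_2+U_3=0 .
\ee
Any number of further chiral multiplets may be present, including those that break supersymmetry. The group $\ZZ_6\times\ZZ_3$ is generated by
\be
\begin{aligned}
g:&\quad U_j\to-U_{j-1},&&\Sigma\to\Sigma,&&Y\to-Y,\\
h:&\quad U_j\to U_j,&&\Sigma\to\Sigma+\tfrac i3,&&Y\to e^{2\pi i/3}Y .
\end{aligned}
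\ee
We make three assumptions.
\begin{enumerate}
\item[(a)] $K$ and $W$ are smooth and invariant under $g$ and $h$. Only $Y$ and $\Sigma$ transform under $h$.
\item[(b)] The axions $\theta$ and ${\rm Im}\,\Sigma$ appear only through instanton factors $e^{-2\pi(p\Sigma+q\cdot U)}$ with $p\ge1$, and their conjugates. Finitely many $q$ occur for each $p$.
\item[(c)] When these factors are dropped, the $F$-term potential has a $g$-invariant minimum. All scalars are massive there, except the axions in (b) and possibly further $g$-invariant axions, which we hold fixed.
\end{enumerate}

The axions held fixed can include the dark-matter and QCD axions. At a $g$-invariant point $u_j=Y=0$, and the potential is automatically stationary in these directions. In these directions, assumption (c) only asks that the squared masses be positive. No relation among coefficients is assumed beyond the symmetry.

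Let $\epsilon$ be the value of $e^{-2\pi\Sigma}$ at this minimum, so that $|\epsilon|=e^{-S_\Sigma}$ with $S_\Sigma=2\pi\sigma_0$. Invariance under $h$ allows $Y^le^{-2\pi p\Sigma}$ in $W$ only for $l\equiv p\pmod3$. Through second order in $Y$ and $\epsilon$,
\be
W=W_0+Ye^{-2\pi\Sigma}F(U),
\label{W}
\ee
where the dependence on the other fields is implicit. When they take their $g$-invariant values, $F(gU)=-F(U)$. Equation~(\ref{triple}) and holomorphy give
\be
\boxed{\;F(0)=\partial_iF(0)=\partial_i\partial_jF(0)=0\;}
\label{holo}
\ee
for arbitrary instanton amplitudes. This is condition (II).

All terms in $F$ are single instantons, and at $u=0$ they have the same action $S_\Sigma$. The cancellation takes place within one order of the instanton expansion, which remains controlled by $|\epsilon|\ll1$.

In Eq.~(\ref{ansatz}), by contrast, four different orders in $e^{-2\pi U}$ must cancel. Moreover, $Y$ couples there to both $1$ and $e^{-2\pi U}$, so no phase symmetry forbids $\delta K\propto e^{-2\pi U}+{\rm c.c.}$ For $B\sim1$ the EDE scale requires $|c_U|\sim10^{-19}$. The induced potential, of order $m_{3/2}^2|c_U|$, would exceed $\Lambda_{28}^4$ by about sixty orders of magnitude for $m_{3/2}=10$ TeV. A third-order zero of $W$ is thus not sufficient, and $K$ must be examined too.

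\subsection{Moduli stabilization and supersymmetry breaking}

The $F$-term potential is the stationary value, with respect to the auxiliary fields $F^I$, of
\be
{\cal U}=-K_{I\bar J}F^I\bar F^{\bar J}-\big(e^{K/2}F^ID_IW+{\rm c.c.}\big)-3e^K|W|^2 .
\label{offshell}
\ee
Write $\psi=(Y,F^Y)$, and let $\chi$ collect all other massive scalars and auxiliary fields. The axion potential is the stationary value of ${\cal U}$ with respect to both sets.

At $\epsilon=0$ the Hessian in $(\chi,\psi)$ is nondegenerate. Its auxiliary block is $-K_{I\bar J}$, and the Schur complement of that block is the scalar mass matrix. By $h$-invariance the Hessian does not mix $\chi$ with $\psi$. The implicit function theorem therefore determines $\chi$ uniquely for small $\epsilon$ and $\psi$, uniformly on the axion torus. Substituting the solution gives a function $\widetilde{\cal U}(\theta,\epsilon,\psi)$. Uniqueness ensures that it is invariant under $g$ and $h$.

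Both components of $\psi$ are odd under $g$. The source $\partial_\psi\widetilde{\cal U}|_{\psi=0}$ is thus a $g$-odd function of $\theta$, and it vanishes at $\epsilon=0$. By Eq.~(\ref{triple}) it is $O(|\epsilon|r^3)$. The solution for $\psi$ is of the same order, and so
\be
V_{\rm eff}(\theta)=\widetilde{\cal U}(\theta,\epsilon,0)+O(|\epsilon|^2r^6).
\label{split}
\ee
This holds to all orders in $\epsilon$ and includes the backreaction of every massive field.

Only the first term of Eq.~(\ref{split}) can contain $r^2$ or $r^4$. It is the potential of the theory obtained by setting $Y=0$ in $K$ and $W$. By (a) and (b), that theory depends on $\theta$ only through
\be
\delta K=O(|\epsilon|^2),\qquad\delta W=O(\epsilon^3).
\ee
Here $h$ excludes $\epsilon$ and $\epsilon^2$, and holomorphy excludes $|\epsilon|^2$ from $W$.

Let $\tilde m$ be the soft mass scale, so that $F^I$ and $e^{K/2}W$ are $O(\tilde m)$ in the unperturbed vacuum. To first order, the change in a stationary value is the perturbation evaluated at the unperturbed point. In Eq.~(\ref{offshell}), $\delta K$ and its derivatives always multiply two factors of order $\tilde m$, while $\delta W$ and its derivatives multiply one. Consequently
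\be
\widetilde{\cal U}(\theta,\epsilon,0)={\rm const}+O(\tilde m^2|\epsilon|^2+\tilde m|\epsilon|^3),
\label{rest}
\ee
up to terms of fourth order in $\epsilon$.

It remains to compute the sextic part. Let $Z_Y=K_{Y\bar Y}$ and $\hat Y=Z_Y^{1/2}Y$. Rescale $F^Y$ in the same way and shift it by a multiple of $\hat Y$ to remove their mixing. The terms of second order in $(\psi,\epsilon)$ that contain $\psi$ become
\be
m_Y^2|\hat Y|^2-|\hat F^Y|^2-\big(\epsilon\,\hat F^Y{\cal F}(\theta)+\epsilon\,\hat Y{\cal A}(\theta)+{\rm c.c.}\big).
\ee
Here $m_Y$ is the mass of the scalar $Y$, ${\cal F}=e^{K/2}Z_Y^{-1/2}F+O(\tilde m)$, and ${\cal A}=O(\tilde m)$ is the soft tadpole. Both ${\cal F}$ and ${\cal A}$ are odd under $g$. Eliminating $\hat Y$ and $\hat F^Y$ and dropping a constant, we find at order $|\epsilon|^2$
\be
\boxed{\;V_{\rm eff}=|\epsilon|^2\left[\,|{\cal F}(\theta)|^2-\frac{|{\cal A}(\theta)|^2}{m_Y^2}+O\!\left(\frac{\tilde m^2}{M^2}\right)\right],\qquad{\cal F},\,{\cal A}=O(r^3).\;}
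\label{main}
\ee
The quadratic and quartic terms are confined to the remainder. This is condition (III).

If the $p=1$ instantons populate only $q=0$ and the two shortest orbits, then ${\cal F}$ and ${\cal A}$ are linear combinations of $P$ and $R$, and Eq.~(\ref{main}) reduces to Eq.~(\ref{VPR}). The form $|c_1P+c_2R|^2$ has determinant $[{\rm Im}(\bar c_1c_2)]^2$. The matrix $\lambda$ is therefore positive definite whenever the two coefficients of ${\cal F}$ have a non-real ratio and $m_Y$ exceeds a finite threshold set by ${\cal A}$. Both are open conditions. The second is needed, since the tadpole of a light stabilizer reverses the sign of the potential.

Since $K$ and $W$ were arbitrary, Eq.~(\ref{main}) covers every loop, $\alpha'$ or instanton correction to them that respects (a)--(c).

\subsection{A common K\"ahler metric and charge matrix}

We add a modulus $T$ with real part $t$, invariant under $g$ and $h$, whose axion is the dark matter. For a positive integer $k$, take
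\be
{\cal V}=t\,(\sigma^2-k^2|u|^2),\qquad|u|^2=u_1^2+u_1u_2+u_2^2 .
\label{volume}
\ee
This is a $g$-invariant cubic form with integer intersection numbers. The instanton factors are $e^{-2\pi X}$, where $X$ runs over the semigroup generated by
\be
T,\qquad\Sigma,\qquad\Sigma\pm U_j,\qquad\Sigma\pm(U_j-U_{j+1}),\qquad2\Sigma\pm(2k+1)U_j .
\label{charges}
\ee
These integer charges are permuted by $g$ and satisfy (b).

Positivity of all the actions requires $t>0$ and $|u_j|<2\sigma/(2k+1)$. Since $|u|\le\max_j|u_j|$, it implies $\sigma>k|u|$. The volume is positive and the Hessian of $-\ln{\cal V}$ is positive definite on this whole cone, as they must be on a K\"ahler cone.

At $u=0$ the metric is block diagonal, because
\be
-\ln{\cal V}=-\ln t-2\ln\sigma+\frac{k^2|u|^2}{\sigma^2}+O(u^4).
\ee
For axions of period $2\pi$ the kinetic matrix is $-M^2\partial_i\partial_j\ln{\cal V}/8\pi^2$. With $S_T=2\pi t_0$ and Eqs.~(\ref{kin}) and (\ref{match}), this gives
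\be
f_{22}=\frac{M}{\sqrt2\,S_T},\qquad f=\frac{kM}{S_\Sigma},\qquad f_{\rm eff}=\frac{2kM}{\sqrt3\,S_\Sigma}.
\label{decay}
\ee

The factor $k$ is an alignment enhancement \cite{KNP}. The canonically normalized $p=1$ charge vectors lie within an angle $2/k$ of the $\Sigma$ axis, and their common phase drops out of Eq.~(\ref{main}). Every direction in the doublet plane is nearly orthogonal to them, as the alignment inequality of Ref.~\cite{Fukuyama} demands.

To stabilize the saxions we use a nilpotent multiplet $N$ with a field-dependent metric, following Refs.~\cite{MSnil,KLRY}:
\begin{align}
K&=-\ln({\cal V}-\xi)+|Y|^2+Z_N|N|^2,\qquad0<\xi\ll{\cal V},\\
W&=W_0+\mu N+Ae^{-2\pi T}+Ye^{-2\pi\Sigma}F(U),\\
F&=c_1\sum_j\sinh2\pi U_j+c_2\sum_j\sinh2\pi(U_j-U_{j+1}).
\end{align}
This $F$ is the most general one permitted by $g$ and Eq.~(\ref{charges}), up to terms suppressed by $e^{-S_T}$. At $u=0$ it equals $i(c_1P+c_2R)$. The other allowed operators are covered by Sec.~4.2.

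Homogeneity of ${\cal V}$ gives $K^{i\bar j}K_iK_{\bar j}=3{\cal V}/({\cal V}+2\xi)$ for the moduli. Without instantons, the potential at $N=0$ is therefore
\be
V_0=\hat V+\frac{e^K|\mu|^2}{Z_N},\qquad
\hat V=e^K|W_0|^2\Big(|Y|^2-\frac{6\xi}{{\cal V}+2\xi}\Big).
\ee
One admissible choice of $Z_N$ is defined by
\be
\frac{e^K|\mu|^2}{Z_N}=-\hat V+m_Y^2|Y|^2
+m_s^2\Big[\Big(\frac t{t_0}-1\Big)^2+\Big(\frac\sigma{\sigma_0}-1\Big)^2+\frac{k^2|u|^2}{\sigma_0^2}\Big].
\label{ZN}
\ee
It respects $g$, $h$ and all axion shifts, and it is positive near $(t_0,\sigma_0,u=0,Y=0)$. That point is a Minkowski minimum with broken supersymmetry, at which $Y$ and all four saxions are massive.

Equation~(\ref{ZN}) serves only to show that (c) can be met. A small invariant change of $Z_N$ leaves a nondegenerate minimum at $u=Y=0$, and Eq.~(\ref{main}) still applies. The vacuum energy is tuned, as usual.

\subsection{The cosmological hierarchy}

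We now neglect $\xi/{\cal V}$, so that $K^{i\bar j}K_{\bar j}=-2t^i$, where $t^i$ are the saxions. With $G=e^{-2\pi\Sigma}F$, the leading instanton terms in the potential at $u=0$ are
\be
e^K\Big\{|G|^2+\big[(2S_\Sigma+1)\,\overline W_0YG+2S_T\overline W_0Ae^{-2\pi T}+{\rm c.c.}\big]\Big\}.
\ee
The last term is an ordinary cosine of amplitude
\be
\Lambda_{22}^4=\frac{4S_T|A|\,m_{3/2}M^3}{\sqrt{\cal V}}\,e^{-S_T},
\ee
with the attractive self-interaction used for black-hole seeding in Ref.~\cite{Fukuyama}. Eliminating $Y$ from the other terms gives
\be
\boxed{\;V_{28}=\frac{M^4e^{-2S_\Sigma}}{\cal V}\left[1-\frac{(2S_\Sigma+1)^2m_{3/2}^2}{m_Y^2}\right]|c_1P+c_2R|^2 .\;}
\ee
The minimum is isolated and sextic for all $c_1,c_2$ with ${\rm Im}(\bar c_1c_2)\ne0$, provided that $m_Y>(2S_\Sigma+1)m_{3/2}$.

As an example, take $A=c_1=1$, $c_2=i$ and
\be
S_T=207,\quad S_\Sigma=123.5,\quad k=45,\quad m_{3/2}=10\ {\rm TeV},\quad m_Y=10^3m_{3/2}.
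\ee
Then ${\cal V}\simeq1.3\times10^4$, and the formulas above give
\be
\begin{aligned}
f_{22}&\simeq8.3\times10^{15}\ {\rm GeV},&\qquad m_{22}&\simeq1.4\times10^{-22}\ {\rm eV},\\
f_{\rm eff}&\simeq1.0\times10^{18}\ {\rm GeV},& m_{28}^{\rm char}&\simeq1.1\times10^{-28}\ {\rm eV},
\end{aligned}
\ee
with $\Lambda_{22}^4/\Lambda_{28}^4\simeq1.1\times10^8$. The targets (\ref{targets}) are reached with instanton prefactors of order one. This establishes (I) in the effective theory.

The displacement of the stabilizer is at most of order $|\epsilon|M/m_Y\sim10^{-42}$ in Planck units, so the expansion of Sec.~4.2 is well controlled. For coefficients of order one and the conservative choice $\tilde m=m_Y$, the non-sextic remainder is
\be
\tilde m^2M^2|\epsilon|^2\sim10^{-20}\ {\rm eV}^4 .
\ee
This is about $10^{-19}$ of the height of the potential, and far below the present critical density. The corresponding mass is of order $10^{-37}$ eV, which is smaller than $H_0$.

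\subsection{What remains for a heterotic realization}

We do not know a Calabi--Yau threefold with the data (\ref{volume}) and (\ref{charges}). Two features of the example make it hard to realize.

The first is the large integer $k$. On a threefold, the wrapped strings obey a convex-hull condition \cite{Chandra} (see also Ref.~\cite{Etheredge}). Along every axion direction, the infimum over curves of the action times the projected decay constant is at most $\sqrt{3/2}\,M$. Along the doublet, the last generators in Eq.~(\ref{charges}) satisfy this bound, since $\max_j|\theta_j|\ge r$ and $2S_\Sigma f/(2k+1)<M$. They have $p=2$ and do not affect the leading potential.

The example thus uses the extra-instanton loophole to the weak gravity conjecture \cite{Brown}. Assumption (b) also excludes non-holomorphic instantons of small action charged under the doublet, which a lattice form of the conjecture would require at large $k$. The doubts raised in Ref.~\cite{Rudelius} about large EDE decay constants apply here as well.

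The second feature is the volume, which exceeds what the gauge coupling allows in the weakly coupled heterotic string. The resulting restrictions on ultralight model-dependent axions are studied in Refs.~\cite{Benabou,Andriot}.

Both difficulties concern the scales (\ref{targets}). Equations~(\ref{holo}) and (\ref{main}) depend neither on $k$ nor on the volume form.

\section{Discussion and conclusions}

The sixth-order minimum needed for early dark energy can be a consequence of symmetry. For a hexagonal doublet of axions, $\ZZ_6$ forces a third-order zero of the superpotential and makes the saxions stationary at that zero. A further $\ZZ_3$ suppresses the quadratic and quartic terms of the potential by $\tilde m^2/M^2$. The relations among amplitudes imposed in Refs.~\cite{MS,Cicoli,Fukuyama} are replaced by charge assignments and inequalities.

The construction is minimal among selection rules of the type defined in Sec.~2.1. One axion is not enough, and for two axions $n=3$ is both the largest exponent that can be protected and the smallest that dilutes faster than radiation.

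The model of Sec.~4.3 meets all three conditions of Ref.~\cite{Fukuyama} within effective supergravity and reproduces both sets of cosmological scales. Its embedding in a compactification is open. We have also not confronted the potential with CMB data. Its one-dimensional profile is close to the standard one, but the second field carries additional perturbations, so a dedicated fit is needed to decide how far it reduces the Hubble tension.

\end{document}
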